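\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\eps}{\varepsilon}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\CPDL}{\mathsf{CPDL}}
\newcommand{\WPDL}{\mathsf{WPDL}}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\CS}{\mathsf{CS4}}
\newcommand{\WS}{\mathsf{WS4}}
\newcommand{\PS}{\textnormal{\textsc{PSpace}}}
\newcommand{\ET}{\textnormal{\textsc{ExpTime}}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\md}{\mathrm{md}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

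\begin{document}

\title{Polynomial Space for Constructive $\sf S4$ and Complexity Dichotomies for Constructive Dynamic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the constructive modal logics $\CS$ and $\WS$ are \PS-complete. This was conjectured by Santiago-Fern\'andez, Fern\'andez-Duque and Joosten~\cite{SFJ}, who obtained an \ET\ upper bound through their dynamic logics $\CPDL$ and $\WPDL$. More generally, we give a decidable condition on a finite set of test-free programs under which the corresponding fragments of $\CPDL$ and $\WPDL$ are \PS-complete. For programs over one letter, and for regular grammar logics, failure of the condition implies \ET-completeness. In particular, every regular grammar logic, constructive or classical, is in \PS\ or is \ET-complete. We also classify all constructive fragments given by atomic programs and master modalities.
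\end{abstract}

\section{Introduction}

Propositional dynamic logic $\PDL$ has a box $[\alpha]$ and a diamond $\dia\alpha$ for each regular program $\alpha$. Its validity problem is \ET-complete, and the two programs $a$ and $a^*$ are enough for hardness~\cite{FL,Pratt}. With $a^*$ alone one obtains $\sf S4$, which is \PS-complete~\cite{Ladner}. Many other modal logics arise by fixing finitely many programs, among them the regular grammar logics, whose axioms have the form $[a]p\to[b_1]\cdots[b_k]p$. These are in \ET~\cite{Demri,DN}, and Demri~\cite{Demri} identified classes of them that are \ET-complete.

Over an intuitionistic base, Santiago-Fern\'andez, Fern\'andez-Duque and Joosten~\cite{SFJ} introduced a constructive dynamic logic $\CPDL$, together with a variant $\WPDL$ that validates $\neg\dia\alpha\bot$ in the manner of Wijesekera~\cite{Wij}. They proved that both are \ET-complete, again with $a$ and $a^*$ sufficing for hardness. They also identified the $a^*$-fragments with the logic $\CS$ of Alechina et al.~\cite{AMPR} and its Wijesekera variant $\WS$. This lowered the upper bound for $\CS$ from \textsc{NExpTime}~\cite{BDFM} to \ET, and they conjectured that $\CS$ and $\WS$ are \PS-complete. The classical fragment into which these logics translate does not give that bound. If $i$ stands for the intuitionistic order, the translation uses $i^*$, $a^*$ and, in effect, $(i\cup a)^*$, and these three programs together are \ET-hard.

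In this work, we prove the conjecture (Theorem~\ref{thm:cs4}) as part of a study of the fragments given by a fixed finite set $P$ of test-free programs. We define a decidable property of $P$, called \emph{tameness}, and show that all tame fragments of $\CPDL$ and $\WPDL$ are \PS-complete (Theorem~\ref{thm:upper}). We then determine the complexity of every fragment in the three classes of Figure~\ref{fig:overview}. The first class already contains both $\{a^*\}$ and $\{a,a^*\}$. The second contains all regular grammar logics (Theorem~\ref{thm:grammar}).

\begin{figure}[h]
\centering
\begin{tabular}{lll}
\hline
Programs in $P$ & Condition & Theorem\\
\hline
Arbitrary programs over one letter & tameness & \ref{thm:dichotomy}\\
Grammatical sets of programs & tameness & \ref{thm:dichotomy}\\
Letters and programs $(a_1\cup\dots\cup a_k)^*$ & (M1)--(M3) & \ref{thm:master}\\
\hline
\end{tabular}
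\caption{In each class, the $P$-fragments of $\CPDL$ and $\WPDL$ are \PS-complete if the condition holds and \ET-complete if it fails.}
\label{fig:overview}
\end{figure}

In the first two classes, the same condition separates membership in \PS\ from \ET-completeness for classical $\PDL$. We are not aware of an earlier classification of all regular grammar logics, even in the classical case. The closest work we know is that of Demri~\cite{Demri} and Achilleos's study~\cite{Ach} of diamond-free fragments of logics with dependent modalities.

The upper bound comes from a game in which one player builds a countermodel and the other inspects it. The game labels modalities by automaton states, as in the tableaux of Gor\'e and Nguyen~\cite{GN}, and follows one eventuality at a time, as in the focus games of Lange and Stirling~\cite{LS}. Related games and calculi for intuitionistic fixed point logics appear in~\cite{AGLZ,Pacheco,Zenger}. As in single-succedent calculi for constructive modal logic~\cite{BdP}, only one formula has to be kept false at any moment. For $\CS$, a modal step therefore retains just the true boxes and two further formulas. The boxes accumulate, as in Ladner's argument for $\sf S4$~\cite{Ladner}, so a position repeats after polynomially many steps. (See~\cite{HP} for earlier work on proof search and loop checking in constructive $\sf S4$.)

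For general programs the boxes need not accumulate. We use Simon's factorization forests to show that, when $P$ is tame, they do so along a long subsequence of every sufficiently long play. The lower bounds are reductions from global satisfiability in $\sf K$. A reader interested only in $\CS$ and $\WS$ may go from Corollary~\ref{cor:star} directly to Section~\ref{sec:application}.

We begin with the standard results that we use.

\subsection{Regular languages, games and complexity}

Fix a finite alphabet $\Sigma$. We write $\eps$ for the empty word and $u^{-1}L:=\{v\mid uv\in L\}$ for a \emph{quotient} of the language $L$. A regular language has finitely many quotients. The \emph{rotations} of a word $w$ are the words $zy$ with $w=yz$.

\begin{theorem}\label{thm:tools}
\leavevmode
\begin{enumerate}
\item \textup{\cite{EJ}} Consider a game on a finite graph where a player who cannot move loses, and one player wins exactly those infinite plays that visit a given set of positions infinitely often. Then one of the players has a positional winning strategy.
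\item \textup{\cite{CKS}} Alternating polynomial time equals \PS.
\item \textup{\cite{Statman}} Intuitionistic propositional logic is \PS-hard.
\item \textup{\cite{CL,Hem}} It is \ET-hard to decide whether a classical modal formula, built from variables, $\bot$, $\to$ and $\Box$, is \emph{globally satisfiable}, that is, true at all worlds of some non-empty Kripke model.
\end{enumerate}
\end{theorem}

We also need a Ramsey property of finite monoids with a polynomial bound.

\begin{lemma}\label{lem:simon}
For every finite monoid $M$ there is $c\geq1$ such that, for all $m\geq3$, every sequence of at least $m^c$ elements of $M$ has $m$ adjacent non-empty segments whose products all equal the same idempotent.
\end{lemma}

\begin{proof}
By Simon's theorem~\cite{Simon}, the sequence labels the leaves of an ordered tree of height at most $c$, with $c$ depending only on $M$, in which the children of any node with more than two children all evaluate to the same idempotent. As there are more than $(m-1)^c$ leaves, some node has at least $m$ children.
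\end{proof}

\section{Fragments of constructive $\sf PDL$}

A \emph{program} is a non-empty regular language over $\Sigma$. Equivalently, it is built from the letters, or atomic programs, using composition, union, iteration and the trivial test $\top?$, which denotes $\{\eps\}$. No other tests are allowed. Formulas are given by
\[
\varphi::=\bot\mid p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\varphi\to\varphi\mid[L]\varphi\mid\dia L\varphi,
\]
where $L$ is a program. We put $\neg\varphi:=\varphi\to\bot$ and $\top:=\neg\bot$. We write $|\varphi|$ for the size of $\varphi$, $\md(\varphi)$ for its modal depth, and $\Sub(\varphi)$ for the set consisting of its subformulas and $\bot$.

\begin{definition}[\cite{SFJ}]
A \emph{model} $\langle W,\peq,\rho,\|\cdot\|\rangle$ consists of a preorder $\peq$ on $W$, a relation $\rho(a)$ on $W$ for each $a\in\Sigma$, and upward closed sets $\|\bot\|\subseteq\|p\|$ for the variables $p$. The worlds in $\|\bot\|$ are \emph{fallible}. For each $a$, a fallible world must have a $\rho(a)$-successor, and all such successors must be fallible. A model is \emph{infallible} if $\|\bot\|=\varnothing$, and \emph{classical} if in addition $\peq$ is the identity.
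\end{definition}

For a word $u=a_1\cdots a_k$, define
\[
R_\Diamond(u):=\rho(a_1);\dots;\rho(a_k),\qquad
R_\Box(u):={\peq};\rho(a_1);{\peq};\dots;\rho(a_k);{\peq},
\]
so that $R_\Diamond(\eps)$ is the identity and $R_\Box(\eps)={\peq}$. For $\circ\in\{\Box,\Diamond\}$ we have $R_\circ(uv)=R_\circ(u);R_\circ(v)$, and we set $R_\circ(L):=\bigcup_{u\in L}R_\circ(u)$. Variables and $\bot$ are interpreted by $\|\cdot\|$, conjunction and disjunction pointwise, and
\begin{itemize}
\item $s\Vdash\varphi\to\psi$ iff every $t\seq s$ that forces $\varphi$ forces $\psi$,
\item $s\Vdash[L]\varphi$ iff $t\Vdash\varphi$ whenever $s\,R_\Box(L)\,t$,
\item $s\Vdash\dia L\varphi$ iff $\dia L\varphi$ is witnessed at every $t\seq s$.
\end{itemize}
Here $\dia L\varphi$ is \emph{witnessed} at $t$ if $t\,R_\Diamond(L)\,t'\Vdash\varphi$ for some $t'$. By induction on formulas, truth persists along $\peq$ and fallible worlds force every formula.

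\begin{remark}
Our $R_\Diamond$ is the diamond relation of~\cite{SFJ}, and our $R_\Box$ is their box relation followed by $\peq$. By persistence, the two definitions give the same truth sets.
\end{remark}

\begin{definition}
Let $P$ be a finite set of programs. A \emph{$P$-formula} is a formula whose modalities are all indexed by members of $P$. The logics
\[
\CPDL(P)\subseteq\WPDL(P)\subseteq\PDL(P)
\]
consist of the $P$-formulas valid on all models, on all infallible models, and on all classical models, respectively.
\end{definition}

The set $P$ need not be closed under subprograms. It is always fixed, and the polynomials below may depend on it.

\begin{proposition}\label{prop:basic}
All three logics are in \ET. The first two are \PS-hard, and $\PDL(P)$ reduces in polynomial time to $\WPDL(P)$.
\end{proposition}

\begin{proof}
The full logics $\CPDL$, $\WPDL$ and $\PDL$ are in \ET~\cite{SFJ,Pratt}. Deleting the fallible worlds does not affect modality-free formulas at the remaining worlds. Hence the modality-free part of the first two logics is intuitionistic logic, and Theorem~\ref{thm:tools}(3) applies.

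For the reduction, let $\nu$ be the classical negation normal form of $\neg\varphi$. If a formula in negation normal form is true at a world of an infallible model, then, by induction, it remains true there when $\peq$ is replaced by the identity. Thus $\nu$ is satisfiable in an infallible model iff it is satisfiable in a classical one. This means that $\varphi\in\PDL(P)$ iff $\neg\nu\in\WPDL(P)$.
\end{proof}

\subsection{Tame sets of programs}

The \emph{syntactic preorder} of $P$ is defined on words by
\[
u\sqsubseteq v\iff\text{for all $L\in P$ and $x,y\in\Sigma^*$, $xuy\in L$ implies $xvy\in L$.}
\]
It is compatible with concatenation. We write $\equiv$ for the induced congruence, $M:=\Sigma^*/{\equiv}$ for the quotient monoid, and $h:\Sigma^*\to M$ for the quotient map. The monoid is finite because $P$ is a finite set of regular languages. We also fix the notation
\[
S:=\{\eps\}\cup\bigcup_{L\in P}L.
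\]

\begin{definition}
A non-empty word $w$ is a \emph{loop} if $xw^*\subseteq L$ for some word $x$ and some $L\in P$. It \emph{has a reset} if it has a rotation $av$, with $a\in\Sigma$, such that
\[
a\sqsubseteq(av)^ka\quad\text{for some }k\geq1.
\]
The set $P$ is \emph{tame} if every loop has a reset.
\end{definition}

If the displayed inequality holds for $k$, then by iteration it holds for all multiples of $k$. Informally, a loop allows one box to impose a condition after every repetition of $w$. A reset says that any information carried across the letter $a$ is still present after a later occurrence of that letter, so it cannot be overwritten.

\begin{example}
The sets $\{a^*\}$ and $\{aa^*\}$ are tame, since $a\sqsubseteq aa$. The set $\{a,a^*\}$ is not, since the loop $a$ has no reset. Both $\{a^*,b^*\}$ and $\{a^*,(a\cup b)^*\}$ are tame, but in $\{a^*,b^*,(a\cup b)^*\}$ the loop $ab$ has no reset.
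\end{example}

\begin{proposition}\label{prop:decidable}
It is decidable whether $P$ is tame.
\end{proposition}

\begin{proof}
The ordered monoid $M$ is computable from $P$. Let $f(w)$ be the pair formed by $h(w)$ and the set $\{(h(y),a,h(z))\mid w=yaz,\ a\in\Sigma\}$. From $f(w)$ we can decide whether $w$ is a loop and whether it has a reset. Since $f(wb)$ is computable from $f(w)$ and the letter $b$, the finite range of $f$ can be listed by a search starting at $f(\eps)$.
\end{proof}

\section{Translating validity into a game}\label{sec:game}

In this section $P$ is arbitrary. Fix a $P$-formula $\varphi$ and $\Lambda\in\{\CPDL,\WPDL\}$. Let $\Cl$ consist of $\Sub(\varphi)$ and all formulas obtained from some $[L]\psi$ or $\dia L\psi$ in $\Sub(\varphi)$ by replacing the outer program $L$ with a non-empty quotient of $L$. Then $N:=|\Cl|$ is linear in $|\varphi|$.

The \emph{components} of $\psi\wedge\chi$, $\psi\vee\chi$ and $\psi\to\chi$ are $\psi$ and $\chi$. The formulas $[K]\psi$ and $\dia K\psi$ have the component $\psi$ if $\eps\in K$, and none otherwise. Variables and $\bot$ have none. For $\Gamma\subseteq\Cl$, let $\Comp(\Gamma)\subseteq\Sub(\varphi)$ be the set of formulas obtained from members of $\Gamma$ by passing to a component one or more times. The obligations that $\Gamma$ leaves after a word $u$ are
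\[
\Gamma/u:=\{[K']\psi\in\Cl\mid K'\subseteq u^{-1}K\text{ for some }[K]\psi\in\Gamma\}.
\]

\begin{lemma}\label{lem:quot}
The set $\Gamma/u$ is monotone in $\Gamma$, and
\begin{enumerate}
\item $(\Gamma/u)/v=\Gamma/uv$,
\item if $u\sqsubseteq v$, then $\Gamma/u\subseteq\Gamma/v$,
\item if $s\Vdash\Gamma$ and $s\,R_\Box(u)\,t$, then $t\Vdash\Gamma/u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity is immediate. The first item follows from $v^{-1}(u^{-1}K)=(uv)^{-1}K$ and the closure of $\Cl$ under non-empty quotients. For the second, if $[K]\psi\in\Cl$, then $K=x^{-1}L$ for some $L\in P$, so $u\sqsubseteq v$ gives $u^{-1}K\subseteq v^{-1}K$. For the third, $K'\subseteq u^{-1}K$ gives $R_\Box(u);R_\Box(K')\subseteq R_\Box(K)$.
\end{proof}

A \emph{request} is a triple $(\Gamma,E,\delta)$, where $\Gamma\subseteq\Cl$, the set $E$ is empty or consists of one diamond from $\Cl$, and the \emph{goal} $\delta$ belongs to $\Cl$. It asks for a world at which $\Gamma$ is true, the member of $E$ is witnessed, and $\delta$ fails.

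\begin{definition}
The game $\mathcal G_\Lambda(\varphi)$ is played in rounds by Prover and Refuter, starting from $(\varnothing,\varnothing,\varphi)$. In a round starting from $(\Gamma,E,\delta)$, Refuter first chooses $\Delta$ with
\[
\Gamma\subseteq\Delta\subseteq\Gamma\cup\Comp(\Gamma\cup E\cup\{\delta\}).
\]
This set must omit $\bot$ and $\delta$, contain all components of its conjunctions and boxes, and contain some component of each of its disjunctions. We call $(\Delta,E,\delta)$ a \emph{state}. Prover then makes one of the following challenges.
\begin{enumerate}[label=(C\arabic*)]
\item He picks $\psi\to\chi\in\Delta$ with $\chi\notin\Delta$. The next request is $(\Delta,\varnothing,\psi)$.
\item If $\delta=\psi\to\chi$, he may move to $(\Delta\cup\{\psi\},\varnothing,\chi)$.
\item If $\delta$ is a disjunction or a diamond, he may pick a component $\psi$ of $\delta$ and move to $(\Delta,\varnothing,\psi)$.
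\item If $\delta$ is a conjunction or a box, he may ask Refuter to pick a component $\psi$ of $\delta$ and move to $(\Delta,\varnothing,\psi)$. When $\delta=[K]\psi$, she may instead \emph{play a letter} $a$ with $a^{-1}K\neq\varnothing$ and move to $(\Delta/a,\varnothing,[a^{-1}K]\psi)$.
\item He picks $\dia K\psi\in\Delta\cup E$ having no component in $\Delta$. Refuter must \emph{play a letter} $a$ with $a^{-1}K\neq\varnothing$. The next request is
\[
\big(\Delta/a,\ \{\dia{a^{-1}K}\psi\},\ \delta'\big),
\]
where $\delta':=\dia{a^{-1}K'}\chi$ if $\delta=\dia{K'}\chi$ and $a^{-1}K'\neq\varnothing$. In all other cases, $\delta':=\bot$ if $\Lambda=\WPDL$, while if $\Lambda=\CPDL$ the play ends instead in a special position $\mathbf f$, won by Refuter.
\end{enumerate}
A round is a \emph{delay} if a letter is played in (C4), or if (C5) is applied to the member of $E$. A player who cannot move loses. Refuter wins an infinite play iff infinitely many of its rounds are not delays.
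\end{definition}

Taking as positions the requests, the states, and the states together with the choices made at them, we obtain a game of the kind in Theorem~\ref{thm:tools}(1). We first turn a countermodel into a strategy.

\begin{proposition}\label{prop:strategy}
If $\varphi\notin\Lambda(P)$, then Refuter wins $\mathcal G_\Lambda(\varphi)$.
\end{proposition}

\begin{proof}
Fix a countermodel, infallible if $\Lambda=\WPDL$. A world $s$ \emph{realizes} $(\Gamma,E,\delta)$ if $s\Vdash\Gamma$, any member of $E$ is witnessed at $s$, $s\nVdash\delta$, and, in case $\delta$ is a diamond, $\delta$ is not witnessed at $s$. Whenever $s\Vdash\Gamma$ and $s\nVdash\delta$, some $s'\seq s$ realizes $(\Gamma,\varnothing,\delta)$. In particular, the initial request is realized.

Refuter maintains a world $s$ realizing the current request. She lets $\Delta$ consist of all members of $\Gamma\cup\Comp(\Gamma\cup E\cup\{\delta\})$ that are true at $s$. This choice is legal, since $s\nVdash\delta$ also makes $s$ infallible. For (C1)--(C3), and for (C4) with a conjunction, the truth clauses and the preceding observation provide a world realizing the next request. For a diamond in (C3), we use that it is not witnessed at $s$, so its component fails at $s$.

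Consider (C4) with $\delta=[K]\psi$. Refuter takes a shortest $u\in K$ such that $s\,R_\Box(u)\,t\nVdash\psi$ for some $t$. If $u=\eps$, then $t\Vdash\Delta$ and she picks the component $\psi$. If $u=av$, she plays $a$ and moves to a world $s'$ with $s\,R_\Box(a)\,s'\,R_\Box(v)\,t$. This world realizes the next request by Lemma~\ref{lem:quot}(3).

In (C5), the formula $\dia K\psi$ is witnessed at $s$. She takes a shortest $u\in K$ such that $s\,R_\Diamond(u)\,t\Vdash\psi$ for some $t$. The word $u$ is non-empty, since otherwise $\psi$ would be a component in $\Delta$. Write $u=av$. She plays $a$ and moves to $s'$ with $s\,\rho(a)\,s'\,R_\Diamond(v)\,t$. Then $s'\Vdash\Delta/a$ and $\dia{a^{-1}K}\psi$ is witnessed at $s'$. If $\delta'$ is a diamond, it is not witnessed at $s'$, because $\delta$ is not witnessed at $s$. If $\delta'=\bot$, it fails by infallibility. In the remaining case she has won.

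After a delay of type (C4) the set $E$ is empty, and after one of type (C5) the goal is not a box. Thus consecutive delays have the same type, and the length of the chosen word $u$ strictly decreases along them. There is therefore no infinite run of delays.
\end{proof}

For the converse we use the states themselves as worlds.

\begin{proposition}\label{prop:model}
If Refuter wins $\mathcal G_\Lambda(\varphi)$, then $\varphi\notin\Lambda(P)$.
\end{proposition}

\begin{proof}
Fix a positional winning strategy. The worlds are the states $s=(\Delta_s,E_s,\delta_s)$ that occur in plays following it, together with $\mathbf f$ if $\Lambda=\CPDL$. Under the strategy, every challenge at such a state leads to a next state or to $\mathbf f$. Put $s\,\rho(a)\,t$ if some challenge leads from $s$ to $t$ with the letter $a$ being played. Let $\peq$ be the reflexive transitive closure of the steps in which no letter is played. A variable holds at a state $s$ iff it belongs to $\Delta_s$. The world $\mathbf f$ is the only fallible one, satisfies all variables, and has a $\rho(a)$-loop for each $a$. Since $\Delta_s$ grows along $\peq$, this is a model.

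We prove by induction on $\theta\in\Sub(\varphi)$ that, for every state $s$,
\[
\theta\in\Delta_s\ \Longrightarrow\ s\Vdash\theta,
\qquad\qquad
\theta=\delta_s\ \Longrightarrow\ s\nVdash\theta.
\]
The cases of variables and $\bot$ follow from the conditions on $\Delta_s$. The cases of $\wedge$ and $\vee$ follow from these conditions, (C3), (C4) and persistence.

\smallskip\noindent$(\psi\to\chi)$:
Suppose that $\psi\to\chi\in\Delta_s$ and $t\seq s$. Either $\chi\in\Delta_t$, so that $t\Vdash\chi$, or (C1) gives a state above $t$ with goal $\psi$, so that $t\nVdash\psi$. If $\delta_s=\psi\to\chi$, then (C2) gives a state above $s$ that forces $\psi$ and not $\chi$.

\smallskip\noindent$([L]\psi)$:
Suppose that $[L]\psi\in\Delta_s$ and $s\,R_\Box(u)\,t$ with $u\in L$. Following the path, we find that $t=\mathbf f$ or $[u^{-1}L]\psi\in\Delta_t$. In the latter case $\psi\in\Delta_t$, since $\eps\in u^{-1}L$. Hence $t\Vdash\psi$. If $\delta_s=[L]\psi$, let Prover repeat (C4). The strategy cannot delay forever, so after playing some word $u\in L$ it picks the component $\psi$. This gives a state $t$ with goal $\psi$ and $s\,R_\Box(u)\,t$.

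\smallskip\noindent$(\dia L\psi)$:
Suppose that $\dia L\psi\in\Delta_s$ and $t\seq s$. Starting at $t$, let Prover apply (C5) to this formula and then to the member of $E$, for as long as possible. All rounds after the first are delays, so the process stops at some $t'$ after a word $u$, with $t\,R_\Diamond(u)\,t'$. Either $u\in L$ and $\psi\in\Delta_{t'}$, or $t'=\mathbf f$ and $u^{-1}L\neq\varnothing$. In the latter case the loops at $\mathbf f$ complete $u$ to a word of $L$. In both cases $\dia L\psi$ is witnessed at $t$.

Now suppose that $\delta_s=\dia L\psi$ and $s\,R_\Diamond(u)\,t$ with $u\in L$. Every modal edge leaving a state whose goal is a diamond comes from (C5), and the quotients of $L$ by prefixes of $u$ are non-empty. Hence $t$ is a state with goal $\dia{u^{-1}L}\psi$. By (C3), some state above $t$ has goal $\psi$, so $t\nVdash\psi$. Thus $\dia L\psi$ is not witnessed at $s$.

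\smallskip
The first state of the game has goal $\varphi$, and so refutes $\varphi$.
\end{proof}

\section{Upper bounds for the tame fragments}\label{sec:upper}

A \emph{simple play} is a finite initial part of a play, ending in a request, in which no request occurs twice. The following is the usual passage to a first-cycle game (see~\cite{AR}).

\begin{proposition}\label{prop:short}
If the length of the simple plays of $\mathcal G_\Lambda(\varphi)$ is bounded by a polynomial in $|\varphi|$, then $\Lambda(P)$ is in \PS.
\end{proposition}

\begin{proof}
Stop the game as soon as a request repeats, and in that case declare Refuter the winner iff some round between its two occurrences is not a delay. A positional winning strategy for either player in $\mathcal G_\Lambda(\varphi)$ also wins the stopped game, for otherwise the opponent could repeat the losing cycle forever. By Theorem~\ref{thm:tools}(1), the two games have the same winner.

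The stopped game has polynomially many rounds. Each move has polynomial size, and its legality can be checked in polynomial time, as only a fixed finite set of quotients is involved. The winner can therefore be found in alternating polynomial time. We conclude by Theorem~\ref{thm:tools}(2) and Propositions~\ref{prop:strategy} and~\ref{prop:model}.
\end{proof}

Fix a simple play, and let $a_1\cdots a_T$ be the word formed by the letters played in it. Let $(\Gamma_i,E_i,\delta_i)$ be the request produced by the round in which $a_i$ is played, and put $r:=(N+1)^3$. A \emph{reset sequence} in a word $a_1\cdots a_T$ is an increasing sequence of indices such that
\[
a_i\sqsubseteq a_ia_{i+1}\cdots a_j
\]
whenever $i<j$ are consecutive members of the sequence.

\begin{lemma}\label{lem:chain}
The simple play has fewer than $(T+1)r$ requests, and its word has no reset sequence of length $r$.
\end{lemma}

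\begin{proof}
Any set of requests whose first coordinates form a chain under inclusion has fewer than $r$ members. Indeed, there are at most $N+1$ possibilities for $\Gamma$, at most $N+1$ for $E$, and $N$ for $\delta$. A round without a letter can only enlarge the first coordinate, which gives the first claim.

Let $\Delta_i$ be the set chosen in the round in which $a_i$ is played. Then $\Gamma_i=\Delta_i/a_i$ and $\Gamma_i\subseteq\Delta_{i+1}$. By Lemma~\ref{lem:quot}(1), $\Delta_i/(a_i\cdots a_j)\subseteq\Gamma_j$ for $i\leq j$. If $a_i\sqsubseteq a_i\cdots a_j$, then Lemma~\ref{lem:quot}(2) gives
\[
\Gamma_i=\Delta_i/a_i\subseteq\Delta_i/(a_i\cdots a_j)\subseteq\Gamma_j.
\]
Hence the sets $\Gamma_i$ form a chain along any reset sequence.
\end{proof}

This is all that is needed for the program $a^*$.

\begin{corollary}\label{cor:star}
$\CPDL(\{a^*\})$ and $\WPDL(\{a^*\})$ are in \PS.
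\end{corollary}

\begin{proof}
Only the letter $a$ can be played, and $1,\dots,T$ is a reset sequence. Thus $T<r$, and simple plays have fewer than $(N+1)^6$ requests.
\end{proof}

\subsection{Finding reset sequences}

For a general tame set we proceed in two steps. Put $d:=|\varphi|$, and call an index $i$ \emph{active} if $a_1\cdots a_i\in S^d$. We show that active indices are frequent in a simple play, and then that a word with many active indices has a long reset sequence.

\begin{lemma}\label{lem:active}
In the word of a simple play, any $|M|+2$ consecutive indices include an active one.
\end{lemma}

\begin{proof}
Let $u$ be the word played up to a given moment. We claim that every formula $\theta\neq\bot$ in the current request or state satisfies
\[
\begin{cases}
uK\subseteq S^{d-\md(\psi)}&\text{if $\theta$ is $[K]\psi$ or $\dia K\psi$,}\\
u\in S^{d-\md(\theta)}&\text{otherwise.}
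\end{cases}
\]
For $\theta\in\Sub(\varphi)$, this property follows from $u\in S^{d-\md(\theta)}$, because the programs of $\varphi$ are subsets of $S$. It therefore holds initially. Since $\eps\in S$, it also passes from a formula to its components. Finally, when a letter $a$ is played, each new formula other than $\bot$ comes from an old one by replacing its program $K$ with some $K'\subseteq a^{-1}K$, and then $uaK'\subseteq uK$. This proves the claim.

Suppose that $i$ is inactive. All formulas of $(\Gamma_i,E_i,\delta_i)$ are modal or equal to $\bot$, and by the claim none has a component. Refuter must then choose $\Delta=\Gamma_i$, which consists of boxes. If $a_i$ was played in (C4), the only challenge is (C4), and she must answer with a letter. If it was played in (C5), the only challenge is (C5) for the member of $E_i$.

Consequently, if $i,\dots,j-1$ are inactive and $i<j\leq T$, then $(\Gamma_j,E_j,\delta_j)$ is determined by $(\Gamma_i,E_i,\delta_i)$ and $v:=a_{i+1}\cdots a_j$. Namely, $\Gamma_j=\Gamma_i/v$, and the outer programs in $E_i$ and $\delta_i$ are replaced by their quotients by $v$, with the goal being $\bot$ if it was $\bot$ already or its quotient is empty. The result depends on $v$ only through $h(v)$. If $i,\dots,i+|M|+1$ were all inactive, two of the requests with indices $i+1,\dots,i+|M|+1$ would coincide.
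\end{proof}

The next lemma is the only step of the upper bound that uses tameness.

\begin{lemma}\label{lem:ramsey}
Let $P$ be tame, let $c$ be given by Lemma~\ref{lem:simon}, and put $m:=3dr|M|$. Every word with more than $m^c$ active indices has a reset sequence of length $r$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:simon} to the images under $h$ of the factors between consecutive active indices. We obtain a prefix $uw_1\cdots w_m$ of the word in which the \emph{blocks} $w_j$ are non-empty, all $h(w_j)$ equal the same idempotent, and $uw_1\cdots w_j\in S^d$ for every $j$.

We claim that among any $d$ consecutive blocks, one has a reset. Write the prefix ending with the last of them as a product of $d$ words from $S$. There are $d-1$ cuts between these words, so one of the $d$ blocks, say $w_i$, lies entirely inside one factor $x$. As $x$ is non-empty, it belongs to some $L\in P$. The last letter of $x$ lies in one of the $d$ blocks, say $w_j$ with $j\geq i$. Thus we may write
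\[
w_j=yz,\qquad x=x'w_i\cdots w_{j-1}y,
\]
where $y=w_j$ if $j=i$. By idempotence, for every $k\geq0$,
\[
x(zy)^k=x'w_i\cdots w_{j-1}w_j^ky\equiv x.
\]
Hence $x(zy)^*\subseteq L$, and $zy$ is a loop. By tameness it has a reset, and so does its rotation $w_j$. This proves the claim.

It follows that at least $3r|M|$ blocks have a reset. In each of them, mark an occurrence of a letter $b_j$ such that $w_j=y_jb_jz_j$ and, for some $k_j\geq2$,
\[
b_j\sqsubseteq(b_jz_jy_j)^{k_j}b_j=b_jz_j\,w_j^{k_j-1}\,y_jb_j.
\]
At least $3r$ of these blocks have the same value of $h(y_jb_j)$. Select $r$ of them, no two adjacent. If $j<l$ are selected, then the factor running from the marked letter of $w_j$ to that of $w_l$ is
\[
b_jz_j\,w_{j+1}\cdots w_{l-1}\,y_lb_l\ \equiv\ b_jz_j\,w_j^{k_j-1}\,y_jb_j\ \sqsupseteq\ b_j.
\]
The marked positions of the selected blocks therefore form a reset sequence.
\end{proof}

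Combining the three lemmas gives the general upper bound.

\begin{theorem}\label{thm:upper}
If $P$ is tame, then $\CPDL(P)$ and $\WPDL(P)$ are \PS-complete, and $\PDL(P)$ is in \PS.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:chain} and~\ref{lem:ramsey}, the word of a simple play has at most $m^c$ active indices. By Lemma~\ref{lem:active}, $T<(|M|+2)(m^c+1)$. Since $M$ and $c$ are fixed, the bound $(T+1)r$ of Lemma~\ref{lem:chain} is polynomial in $|\varphi|$. Apply Propositions~\ref{prop:short} and~\ref{prop:basic}.
\end{proof}

\section{Translating global satisfiability into the fragments}\label{sec:lower}

We now show that a loop without a reset gives \ET-hardness, provided that the programs of $P$ can follow it step by step. We state the reduction in a form that covers several cases at once. To recover classical reasoning in a constructive model, we assume excluded middle for subformulas, as in~\cite{SFJ}.

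\begin{proposition}\label{prop:hard}
Let $n\geq2$, let $L_0,\dots,L_{n-1}\in P$, and let $u_i\in L_i$ be non-empty words. Let $X=X_1\cdots X_l$ be a product of $l\geq0$ members of $P$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X(L_0\cdots L_{n-1})^*\subseteq S^d$ for some $d\geq1$,
\item $(u_i\cdots u_{n-1}u_0\cdots u_{i-1})^ku_i\notin L_i$ for all $i<n$ and $k\geq1$.
\end{enumerate}
Then $\CPDL(P)$, $\WPDL(P)$ and $\PDL(P)$ are \ET-hard, even on diamond-free formulas.
\end{proposition}

\begin{proof}
Let $\theta$ be a formula as in Theorem~\ref{thm:tools}(4). Take fresh variables $c_0,\dots,c_{n-1}$, put $c_n:=c_0$, and define
\[
\boxplus\psi:=[L_0]\big(c_1\to[L_1](c_2\to\cdots[L_{n-1}](c_n\to\psi)\cdots)\big).
\]
Let $\psi^\circ$ be the result of replacing each $\Box$ in $\psi$ with $\boxplus$. Writing $[S]\psi$ for $\psi\wedge\bigwedge_{L\in P}[L]\psi$, set
\[
\iota(\theta):=[S]^d\Big(c_0\to\theta^\circ\wedge\bigwedge_{\psi\in\Sub(\theta)}(\psi^\circ\vee\neg\psi^\circ)\Big)\ \to\ [X_1]\cdots[X_l]\neg c_0.
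\]
As $P$ and $d$ are fixed, this $P$-formula is computable in polynomial time. It suffices to show that $\iota(\theta)$ has a classical countermodel if $\theta$ is globally satisfiable, and that $\theta$ is globally satisfiable if $\iota(\theta)$ has any countermodel.

Suppose that $\theta$ holds throughout a Kripke model on $(U,R)$. Replace each edge of $R$ with a path spelling $u_0\cdots u_{n-1}$ whose inner worlds are new. Make $c_0$ true exactly on $U$. For $0<i<n$, make $c_i$ true exactly at the worlds reached on these paths after $u_0\cdots u_{i-1}$. Add a new path that spells a word of $X$ and ends in $U$. In the resulting classical model, a path from a $c_i$-world to a $c_{i+1}$-world spells $(u_i\cdots u_{n-1}u_0\cdots u_{i-1})^ku_i$ for some $k\geq0$. By (b), this word lies in $L_i$ iff $k=0$. Hence, on $U$, the operator $\boxplus$ is the box of $R$. The antecedent of $\iota(\theta)$ holds everywhere, and the consequent fails at the start of the added path.

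Conversely, let $s_*$ force the antecedent and not the consequent in an arbitrary model. Let $U$ be the set of infallible worlds that force $c_0$ and are reachable from $s_*$ by $R_\Box(X(L_0\cdots L_{n-1})^*)$. It is non-empty because the consequent fails. By (a), its members force $\theta^\circ$ and each $\psi^\circ\vee\neg\psi^\circ$. Put $s\,Q\,t$ if there are worlds $s=s_0,s_1,\dots,s_n=t$ with
\[
s_i\,R_\Box(L_i)\,s_{i+1}\Vdash c_{i+1}\qquad\text{for all }i<n.
\]
Then $s\Vdash\boxplus\chi$ iff all $Q$-successors of $s$ force $\chi$. Each $Q$-successor of a member of $U$ is fallible or belongs to $U$.

Restrict $Q$ and the valuation to $U$. By induction on $\psi\in\Sub(\theta)$, a world $s\in U$ satisfies $\psi$ classically iff $s\Vdash\psi^\circ$. For $\bot$ we use infallibility. For $\psi\to\chi$, we use that $s$ forces $\psi^\circ$ or $\neg\psi^\circ$, so the implication is evaluated classically at $s$. For $\Box\psi$, we use that the omitted successors are fallible and force $\psi^\circ$. Hence $\theta$ is globally satisfiable.
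\end{proof}

The hypotheses are easy to meet if $P$ has a program that stands for each letter.

\begin{definition}
The set $P$ is \emph{grammatical} if, for each letter $a$ occurring in a word of a member of $P$, the language ${\uparrow}a:=\{v\mid a\sqsubseteq v\}$ belongs to $P$.
\end{definition}

\begin{theorem}\label{thm:dichotomy}
Suppose that $P$ is grammatical or that $\Sigma$ has one letter.
\begin{enumerate}
\item If $P$ is tame, then $\CPDL(P)$ and $\WPDL(P)$ are \PS-complete, and $\PDL(P)$ is in \PS.
\item Otherwise, all three logics are \ET-complete.
\end{enumerate}
The same holds for their diamond-free fragments.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:upper} and Proposition~\ref{prop:basic}, whose lower bound uses no modalities, it suffices to verify the hypotheses of Proposition~\ref{prop:hard} when $P$ is not tame. Let $w$ be a loop without a reset, with $xw^*\subseteq L\in P$.

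Suppose first that $P$ is grammatical. Since $w^2$ is also a loop without a reset, we may assume that $w=a_0\cdots a_{n-1}$ with $n\geq2$. Take $u_i:=a_i$ and $L_i:={\uparrow}a_i$. If $x=b_1\cdots b_l$, take $X_j:={\uparrow}b_j$. Every word $v\in X(L_0\cdots L_{n-1})^k$ satisfies $xw^k\sqsubseteq v$ and so belongs to $L$. This gives (a) with $d=1$. Condition (b) says exactly that $w$ has no reset.

Now suppose that $\Sigma=\{a\}$, and choose $p\geq1$ with $a^p\equiv a^{2p}$. Since $w$ has no reset, $a\not\sqsubseteq a^{p+1}$. Hence there are $K\in P$ and $j\geq1$ with $a^j\in K$ and $a^{j+p}\notin K$. Take $n:=2p$, $L_i:=K$, $u_i:=a^j$ and $l:=0$. Condition (b) holds because $a^{j+2pjk}\equiv a^{j+p}$ for $k\geq1$.

For (a), we show that $S^*=S^d$ for some $d$. The language $L$ is infinite, so it contains some $a^q$ with $q\geq p$, and hence contains $a^q(a^p)^*$. Therefore $a^{pq}(a^p)^*\subseteq S^p$. For each residue modulo $p$ of the length of a word of $S^*$, fix one such word $v$. All sufficiently long words with this residue belong to $vS^p$. Since the powers of $S$ increase, one of them contains all but finitely many words of $S^*$, and a larger one contains them all.
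\end{proof}

\begin{example}
Over one letter, $P$ is tame iff all its members are finite, or there is $k\geq1$ such that $a^j\in L$ implies $a^{j+k}\in L$ for all $L\in P$ and $j\geq1$. Thus $\CPDL(\{(aa)^*,a(aa)^*\})$ is \PS-complete, whereas the single program $a\cup(aa)^*$ gives an \ET-complete fragment.

If $P$ contains all letters as programs, then ${\uparrow}a=\{a\}$. Such a set is grammatical, and it is tame iff it has no loops. For instance, $\CPDL(\{a,b,a^*b\})$ is \PS-complete and $\CPDL(\{a,b,ba^*\})$ is \ET-complete.
\end{example}

\section{Master modalities}\label{sec:master}

For a non-empty $A\subseteq\Sigma$, the box $[A^*]$ is the master modality, or common knowledge operator, of $A$. In this section we take
\[
P=\{\{a\}\mid a\in B\}\cup\{A^*\mid A\in\mathcal A\},
\]
where $B\subseteq\Sigma$ and $\mathcal A$ is any family of non-empty subsets of $\Sigma$. Such a set need not be grammatical. Its complexity depends on whether the following hold for every $A\in\mathcal A$.
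\begin{enumerate}[label=(M\arabic*)]
\item $A\cap B=\varnothing$.
\item The members of $\mathcal A$ contained in $A$ form a chain.
\item There is $g_A\in A$ such that $g_A\in C\in\mathcal A$ implies $A\subseteq C$.
\end{enumerate}

The failure of (M3) calls for a second reduction. It uses the fact that the path witnessing a diamond takes no intuitionistic steps.

\begin{proposition}\label{prop:cover}
If \textup{(M3)} fails for some $A\in\mathcal A$, then $\CPDL(P)$ and $\WPDL(P)$ are \ET-hard.
\end{proposition}

\begin{proof}
The family $\mathcal C:=\{C\in\mathcal A\mid A\not\subseteq C\}$ covers $A$. Put $\boxdot\psi:=\bigwedge_{C\in\mathcal C}[C^*]\psi$. Given $\theta$ as in Theorem~\ref{thm:tools}(4), take variables $q_\psi$ for $\psi\in\Sub(\theta)$ and $c_i$ for $i\in\mathbb Z_3$. For $\Box\psi\in\Sub(\theta)$, write
\[
\xi_{i,\psi}:=(c_i\wedge q_{\Box\psi})\vee(c_{i+1}\wedge q_\psi).
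\]
Let $\sigma$ be the conjunction of the following formulas, for all meaningful values of the subscripts:
\begin{enumerate}[label=(\roman*)]
\item $q_\theta$,\quad $\neg q_\bot$,\quad $q_\psi\vee\neg q_\psi$,\quad $q_{\psi\to\chi}\leftrightarrow(q_\psi\to q_\chi)$,\quad $c_0\vee c_1\vee c_2$;
\item $c_i\to\neg\dia{A^*}c_{i+2}$;
\item $c_i\wedge\neg q_{\Box\psi}\to\neg\neg\dia{A^*}(\neg c_i\wedge\neg q_\psi)$;
\item $\xi_{i,\psi}\to\boxdot(\xi_{i,\psi}\vee c_{i+2})$.
\end{enumerate}
We show that, in either logic, $\neg[A^*]\sigma$ is invalid iff $\theta$ is globally satisfiable.

Suppose that $\theta$ holds throughout a Kripke model on $(U,R)$, and list $A$ as $a_1,\dots,a_k$. Define an infallible model on $U\times\mathbb Z_3\times\{0,\dots,k\}$. Apart from the reflexive pairs of $\peq$, its only edges are
\begin{align*}
(s,i,j)&\peq(s,i,0)&&\text{for all }j,\\
(s,i,j-1)&\mathrel{\rho(a_j)}(s,i,j)&&\text{for }1\leq j<k,\\
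(s,i,k-1)&\mathrel{\rho(a_k)}(t,i+1,k)&&\text{for }s\,R\,t.
\end{align*}
The variables true at $(s,i,j)$ are $c_i$ and those $q_\psi$ for which $s$ satisfies $\psi$. They are constant along $\peq$, so (i) holds everywhere. From the maximal world $(s,i,0)$, modal edges reach only worlds $(s,i,j)$ and the dead ends $(t,i+1,k)$ with $s\,R\,t$, and they reach all of these dead ends. This gives (ii) and (iii). A path that changes the second coordinate twice must use every letter of $A$, even if it takes $\peq$-steps. Thus, for $C\in\mathcal C$, the relation $R_\Box(C^*)$ leads from $(s,i,j)$ only to worlds $(s,i,j')$ and $(t,i+1,j')$ with $s\,R\,t$. This gives (iv). Hence $[A^*]\sigma$ holds everywhere, and its negation fails.

Conversely, suppose that an infallible world of some model forces $[A^*]\sigma$. Let $U$ be the non-empty set of its infallible $R_\Box(A^*)$-successors, all of which force $\sigma$. For $s,t\in U$, put $s\,R\,t$ if $s\Vdash q_{\Box\chi}$ implies $t\Vdash q_\chi$ for every $\Box\chi\in\Sub(\theta)$. Make a variable $p$ of $\theta$ true where $q_p$ is forced. We claim that $s$ satisfies $\psi\in\Sub(\theta)$ classically iff $s\Vdash q_\psi$. By (i) and the definition of $R$, it only remains to find, when $s\Vdash\neg q_{\Box\psi}$, an $R$-successor of $s$ that forces $\neg q_\psi$.

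Choose $i$ with $s\Vdash c_i$. By (iii), some infallible $s'\seq s$ forces $\dia{A^*}(\neg c_i\wedge\neg q_\psi)$. By (ii), there is $s''\seq s'$ at which $\dia{A^*}c_{i+2}$ is not witnessed. Take a path of $A$-edges from $s''$ to a world $t\Vdash\neg c_i\wedge\neg q_\psi$. No world on it forces $c_{i+2}$, so all its worlds are infallible and belong to $U$. If $s\Vdash q_{\Box\chi}$, then $s''\Vdash\xi_{i,\chi}$. Since $\mathcal C$ covers $A$, (iv) propagates $\xi_{i,\chi}$ along the path. As $t\nVdash c_i$, we get $t\Vdash q_\chi$. Hence $s\,R\,t$, which proves the claim. By (i), $\theta$ holds throughout $U$.
\end{proof}

\begin{theorem}\label{thm:master}
If \textup{(M1)--(M3)} hold for every $A\in\mathcal A$, then $\CPDL(P)$ and $\WPDL(P)$ are \PS-complete. Otherwise, both are \ET-complete.
\end{theorem}

\begin{proof}
If $a\in A\cap B$, apply Proposition~\ref{prop:hard} with $L_0=L_1=\{a\}$. If $C_0,C_1\in\mathcal A$ are incomparable subsets of $A$, apply it with $L_i=C_i^*$ and letters $u_i\in C_i\setminus C_{1-i}$. In both cases $n=2$, $l=0$ and $d=1$. The failure of (M3) is covered by Proposition~\ref{prop:cover}.

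Assume now that all three conditions hold. The letters $g_A$ are distinct, and $g_C\in A$ iff $C\subseteq A$. Put $A':=\{g_C\mid C\in\mathcal A,\ C\subseteq A\}$. Let $P'$ and $\varphi'$ be obtained from $P$ and a $P$-formula $\varphi$ by replacing each $A^*$ with $(A')^*$.

In either logic, $\varphi$ is valid iff $\varphi'$ is. Given a countermodel to $\varphi$, reinterpret each $g_A$ as $\bigcup_{a\in A}\rho(a)$. Given a countermodel to $\varphi'$, reinterpret each letter outside $B\cup\{g_A\mid A\in\mathcal A\}$ as the identity on the fallible worlds. In both cases we obtain a model, the letters of $B$ keep their meaning by (M1), and $R_\circ(A^*)$ in the model for $\varphi$ equals $R_\circ((A')^*)$ in the model for $\varphi'$, for $\circ\in\{\Box,\Diamond\}$.

Finally, $P'$ is tame. A loop is a word over some $A'$, so by (M2) it contains a letter $g_C$ such that all its letters lie in $C'$. Every word $v$ over $C'$ satisfies $g_C\sqsubseteq v$ in the syntactic preorder of $P'$, so the loop has a reset. We conclude by Theorem~\ref{thm:upper} and Proposition~\ref{prop:basic}.
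\end{proof}

\begin{example}\label{ex:nottame}
Let $B=\varnothing$ and $\mathcal A=\{\{a,b,e\},\{a,f\},\{b,g\}\}$. The three conditions hold, although the loop $ab$ has no reset. Thus a fragment can be in \PS\ without being tame.
\end{example}

\section{An application: $\sf CS4$, $\sf WS4$ and grammar logics}\label{sec:application}

A \emph{grammar} $G$ is a finite set of productions $a\to v$ with $a\in\Sigma$ and $v\in\Sigma^*$. Let $L_a$ be the set of words derivable from $a$, including $a$ itself. We call $G$ \emph{regular} if every $L_a$ is regular, and then put $P_G:=\{L_a\mid a\in\Sigma\}$.

\begin{definition}
A \emph{$G$-model} is a model such that $R_\Diamond(v)\subseteq\rho(a)$ for each production $a\to v$, and which is \emph{confluent}: $\rho(a);{\peq}\subseteq{\peq};\rho(a)$ for each $a$. In the language whose only programs are letters, $\mathsf C(G)$, $\mathsf W(G)$ and $\mathsf K(G)$ are the logics of all $G$-models, of the infallible ones, and of the classical ones, respectively.
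\end{definition}

The logic $\mathsf K(G)$ is the usual grammar logic of $G$. For $\Sigma=\{a\}$ and $G=\{a\to\eps,\ a\to aa\}$, the $G$-models are the confluent models in which $\rho(a)$ is a preorder. These are the $\CS$-models of~\cite{AMPR,SFJ}, so $\mathsf C(G)=\CS$ and $\mathsf W(G)=\WS$.

Let $\kappa(\varphi)$ be the result of replacing each program $a$ in $\varphi$ with $L_a$. The next proposition extends the embedding of $\CS$ in~\cite{SFJ}, and its proof uses their construction with two copies of each world.

\begin{proposition}\label{prop:kappa}
Let $G$ be regular. Then $\varphi\in\mathsf C(G)$ iff $\kappa(\varphi)\in\CPDL(P_G)$. The same holds for $\mathsf W(G)$ and $\WPDL(P_G)$, and for $\mathsf K(G)$ and $\PDL(P_G)$.
\end{proposition}

\begin{proof}
In a $G$-model, induction on derivations gives $R_\Diamond(L_a)=\rho(a)$. Confluence gives $R_\Box(v)={\peq};R_\Diamond(v)$ for every word $v$, so $R_\Box(L_a)=R_\Box(a)$. Thus a $G$-model that refutes $\varphi$ also refutes $\kappa(\varphi)$.

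Conversely, take any model with set of worlds $W$. On $W\times\{0,1\}$, define the preorder and the valuation by ignoring the second coordinate, and put
\begin{align*}
(s,0)\mathrel{\rho'(a)}(t,j)&\iff j=0\text{ and }s\,R_\Diamond(L_a)\,t,\\
(s,1)\mathrel{\rho'(a)}(t,j)&\iff s\,R_\Box(L_a)\,t.
\end{align*}
The conditions on fallible worlds are inherited, using $a\in L_a$. For a production $a\to b_1\cdots b_k$ we have $L_{b_1}\cdots L_{b_k}\subseteq L_a$. A path spelling $b_1\cdots b_k$ from $(s,0)$ stays in the first copy and projects into $R_\Diamond(L_a)$. Such a path from $(s,1)$ projects into $R_\Box(L_a)$, since $R_\Diamond\subseteq R_\Box$. Hence the productions are respected. If $(s,i)\mathrel{\rho'(a)}(t,j)\peq(t',j')$, then $(s,i)\peq(s,1)\mathrel{\rho'(a)}(t',j')$. We therefore have a $G$-model.

By induction, $(s,i)\Vdash\psi$ iff $s\Vdash\kappa(\psi)$. For boxes, the new relation $R_\Box(a)$ links $(s,i)$ to $(t,j)$ iff $s\,R_\Box(L_a)\,t$ in the original model. For diamonds, $\dia a\psi$ is witnessed at $(s,0)$ iff $\dia{L_a}\kappa(\psi)$ is witnessed at $s$, and in that case it is also witnessed at $(s,1)$. The other cases are immediate.

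The construction preserves infallibility. For a classical model we keep only the copy $W\times\{0\}$.
\end{proof}

We can now prove the conjecture of~\cite{SFJ}.

\begin{theorem}\label{thm:cs4}
Validity for $\CS$ and for $\WS$ is \PS-complete.
\end{theorem}

\begin{proof}
For $G=\{a\to\eps,\ a\to aa\}$ we have $P_G=\{a^*\}$. The upper bound follows from Proposition~\ref{prop:kappa} and Corollary~\ref{cor:star}. Both logics are conservative over intuitionistic propositional logic, which gives the lower bound.
\end{proof}

The same translation classifies all regular grammar logics.

\begin{theorem}\label{thm:grammar}
Let $G$ be a regular grammar. Suppose that, whenever $xw^*\subseteq L_b$ with $b\in\Sigma$ and $w\neq\eps$, the word $w$ has a rotation $av$ such that $(av)^ka\in L_a$ for some $k\geq1$. Then $\mathsf C(G)$ and $\mathsf W(G)$ are \PS-complete, and $\mathsf K(G)$ is in \PS. Otherwise, all three logics are \ET-complete. The condition is decidable from finite automata for the languages $L_a$.
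\end{theorem}

\begin{proof}
If $a\sqsubseteq v$, then $v\in L_a$, because $a\in L_a$. If $v\in L_a$, then $a\sqsubseteq v$, because each $L_b$ is closed under derivations. Thus ${\uparrow}a=L_a$, the set $P_G$ is grammatical, and the stated condition is its tameness. Since $\kappa$ only renames modalities and every $P_G$-formula is in its range, Proposition~\ref{prop:kappa} gives reductions in both directions. Apply Theorem~\ref{thm:dichotomy} and Proposition~\ref{prop:decidable}.
\end{proof}

\section{Concluding remarks}

We have shown that $\CS$ and $\WS$ are \PS-complete, as is every tame fragment of $\CPDL$ and $\WPDL$. For programs over one letter, for regular grammar logics, and for atomic programs with master modalities, every constructive fragment is \PS-complete or \ET-complete, according to a decidable criterion.

We have not proved such a dichotomy for arbitrary finite sets of programs, and we leave this as an open problem. Example~\ref{ex:nottame} shows that a general criterion would have to go beyond tameness. The reason is that a countermodel chooses which word of a program to execute, and may be able to avoid every loop without a reset. We have also left open the classification of the diamond-free fragments in Section~\ref{sec:master}, where the reduction of Proposition~\ref{prop:cover} uses diamonds.

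\end{document}
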